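\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[centering,width=6in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\pb}{\boldsymbol{p}}

\title[Non-Rajchman homogeneous self-affine measures]{A short proof of the characterization of non-Rajchman homogeneous self-affine measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Self-affine measures, Rajchman property, Pisot tuples, lattice tilings}
\subjclass[2020]{Primary 28A80, 42A16; Secondary 11R06}

\begin{document}

\begin{abstract}
Feng and Yi recently determined which homogeneous self-affine measures on $\R^d$ fail to be Rajchman. We give a short, self-contained proof of their theorem in full generality. Its hardest part is reduced to a dimension count, which shows that a compactly supported product measure cannot tile with a lattice that meets both factors trivially.
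\end{abstract}

\maketitle

\section{Introduction}

A Borel probability measure $\mu$ on $\R^d$ is \emph{Rajchman} if its Fourier transform
\[
\widehat\mu(\xi)=\int e^{2\pi i\langle \xi,x\rangle}\,d\mu(x)
\]
vanishes at infinity. This note concerns the measures generated by a \emph{homogeneous affine iterated function system} (IFS)
\[
\Phi=\{\phi_\ell(x)=Ax+a_\ell\}_{\ell=1}^m,
\]
where $A\in GL_d(\R)$ has spectral radius less than $1$ and $a_\ell\in\R^d$. Each probability vector $\pb=(p_\ell)_{\ell=1}^m$ determines exactly one probability measure $\mu$ with $\mu=\sum_\ell p_\ell\,\mu\circ\phi_\ell^{-1}$, the \emph{self-affine measure} of $(\Phi,\pb)$, and $\mu$ has compact support \cite{Hutchinson}. We call $\Phi$ \emph{affinely irreducible} if no proper affine subspace is invariant under all the $\phi_\ell$. Without this property $\mu$ lives on a hyperplane and cannot be Rajchman.

\subsection{Background}

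Erd\H{o}s \cite{Erdos} and Salem \cite{Salem43} showed that the Bernoulli convolution with ratio $\lambda$ is non-Rajchman exactly when $\lambda^{-1}$ is a Pisot number other than $2$. For self-similar systems, the existence of weights giving a non-Rajchman measure was characterized by Li and Sahlsten \cite{LS} and Br\'emont \cite{Bremont} in the orientation preserving case on the line, and by Rapaport \cite{Rapaport} in general. Solomyak \cite{Solomyak} observed that for an affinely irreducible homogeneous IFS, such weights can exist only if the spectrum of $A^{-1}$ contains a Pisot tuple.

It is harder to decide the question for prescribed weights, because a factor in Erd\H{o}s' infinite product may vanish. For a non-integer Pisot dilation on the line with rational translations, this difficulty was overcome by Lau, Ngai and Rao \cite[Theorem~5.1]{LNR}; see \cite{DFW,Lawton} for related work on refinable functions. Feng and Yi \cite{FY} then settled the homogeneous case in every dimension. Our purpose is to give a simpler proof of their result.

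\subsection{Statement of the main results}

The terminology is that of \cite{FY}.

\begin{defn}\label{d-tuple}
A \emph{Pisot tuple} is a nonempty finite set of algebraic integers of modulus greater than $1$, such that every Galois conjugate of a member either is a member or has modulus less than $1$. The tuple is of \emph{type~I} if some member has a conjugate of modulus less than $1$.
\end{defn}

In \cite{FY} this is phrased through the roots of a monic integer polynomial vanishing on the tuple. For the type, that polynomial is understood to have least degree.

\begin{defn}\label{d-pisot}
We call $\Phi$ a \emph{generalized Pisot IFS} if there are a Pisot tuple with distinct members $\beta_1,\dots,\beta_k$, nonzero vectors $\zeta_1,\dots,\zeta_k\in\C^d$ and polynomials $P_1,\dots,P_m\in\Z[x]$ such that
\[
A^\top\zeta_j=\beta_j^{-1}\zeta_j,\qquad
\langle\zeta_j,a_\ell-a_1\rangle=P_\ell(\beta_j)
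\qquad(1\le j\le k,\ 1\le\ell\le m).
\]
If the tuple can be chosen of type~I, then $\Phi$ is said to be of \emph{type~I}.
\end{defn}

\begin{defn}\label{d-factor}
Let $V\subset\R^d$ be an $A^\top$-invariant subspace of dimension $q\ge1$, and let $\Pi_V$ be the orthogonal projection onto it. Any IFS $\Psi=\{\psi_\ell\}_{\ell=1}^m$ obtained by conjugating $\{\Pi_V\circ\phi_\ell|_V\}_{\ell=1}^m$ with an affine bijection $V\to\R^q$ is a \emph{factor} of $\Phi$. We call $\Psi$ \emph{integral} if $\psi_\ell(y)=M^{-1}y+b_\ell$ for an integer matrix $M$ and vectors $b_\ell\in\Z^q$.
\end{defn}

In the four theorems below, $\Phi$ is an affinely irreducible homogeneous affine IFS on $\R^d$, and $\mu$ is the self-affine measure of $(\Phi,\pb)$. The first is the main theorem.

\begin{thm}[{Feng and Yi \cite[Theorem~1.8]{FY}}]\label{t-main}
For strictly positive $\pb$, the measure $\mu$ is non-Rajchman if and only if one or both of the following hold:
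\begin{itemize}
\item[(i)] $\Phi$ is a generalized Pisot IFS of type~I;
\item[(ii)] for some integral factor $\Psi$ of $\Phi$, the self-affine measure of $(\Psi,\pb)$ is singular.
\end{itemize}
\end{thm}

The same argument yields its companion.

\begin{thm}[{Feng and Yi \cite[Theorem~1.7]{FY}}]\label{t-some}
Some strictly positive $\pb$ makes $\mu$ non-Rajchman if and only if $\Phi$ is a generalized Pisot IFS.
\end{thm}

The paper \cite{FY} also has separate results on power decay and on the dimension of integral self-affine measures, which we do not discuss.

\subsection{About the proofs}

We prove the two directions in the following form.

\begin{thm}\label{t-suff}
Let $\Phi$ be a generalized Pisot IFS. If $\Phi$ is of type~I, or if $p_1>1/2$, then $\mu$ is non-Rajchman.
\end{thm}

\begin{thm}\label{t-nec}
If $\pb$ is strictly positive and $\mu$ is non-Rajchman, then $\Phi$ is a generalized Pisot IFS. If moreover $\Phi$ is not of type~I, then it has an integral factor $\Psi$ for which the self-affine measure of $(\Psi,\pb)$ is non-Rajchman.
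\end{thm}

\begin{proof}[Proof of Theorems~\ref{t-main} and~\ref{t-some}]
Theorem~\ref{t-some} is contained in Theorems~\ref{t-suff} and~\ref{t-nec}. For Theorem~\ref{t-main} we need two more facts: the Rajchman property passes to factors (Lemma~\ref{l-factor}), and for an integral IFS its failure is equivalent to singularity (Lemma~\ref{l-integral}).
\end{proof}

The main simplification is in the type~I case of Theorem~\ref{t-suff}. Following Erd\H{o}s, one writes the limit of $\widehat\mu$ along an orbit of $(A^\top)^{-1}$ as a two-sided infinite product, and one must find an orbit on which no factor vanishes. In \cite[Section~6]{FY} this is done through a spanning theorem for exponential vectors along sets of positive upper density. That argument involves iterates of $\Phi$, equidistribution on tori, zero sets of analytic functions and multiplicative relations among Galois conjugates.

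We do not examine the factors one at a time. The limits in question are the Fourier coefficients of a measure on a torus. For $d=1$ this is the point of view of Br\'emont \cite[Section~2]{Bremont}; see also the two-sided Erd\H{o}s measure of Sidorov and Vershik \cite{SV} and the solenoidal representation of Lawton \cite{Lawton}. Since $\Phi$ is homogeneous, this measure is the image of a \emph{product} of two compactly supported measures, one on an expanding and one on a contracting subspace. Lemma~\ref{l-product} shows that such a product never projects to Haar measure. It is proved by a F{\o}lner-type dimension count, of a kind familiar from the theory of amenable groups. We have not found this lemma in the literature.

The proof of Theorem~\ref{t-nec} starts with Salem's compactness argument, as do \cite{Rapaport,FY}, and ends with the companion matrix construction of \cite[Section~5]{FY}. In between, \cite{FY} expands an orbit in generalized eigenvectors and applies a theorem of Pisot \cite{Pisot} and K\"ornyei \cite{Kornyei} to the coefficients. We work instead with the minimal polynomial of a single integer sequence. This needs neither the Jordan form nor K\"ornyei's theorem, only Pisot's classical determinant argument, which we include.

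\subsection{Organization of the paper}

Section~\ref{S-2} fixes notation and records three standard facts. Theorem~\ref{t-suff} is proved in Section~\ref{S-3} and Theorem~\ref{t-nec} in Section~\ref{S-4}. These two sections can be read independently.

\section{Preliminaries}\label{S-2}

\subsection{Notation}

We write $\langle\zeta,x\rangle=\sum_i\zeta_ix_i$, where $\zeta$ may be complex and $x$ is always real. The Euclidean norm is $|\cdot|$, and $T\mu$ is the image of $\mu$ under a map $T$. Put
\[
B=(A^\top)^{-1},\qquad H(\xi)=\sum_{\ell=1}^m p_\ell\, e^{2\pi i\langle\xi,a_\ell\rangle}.
\]
All eigenvalues of $B$ have modulus greater than $1$, so $|B^n\xi|\to\infty$ for $\xi\ne0$. The equation defining $\mu$ reads $\widehat\mu(\xi)=H(\xi)\widehat\mu(B^{-1}\xi)$, whence
\begin{equation}\label{e-prod}
\widehat\mu(B^N\xi)=\widehat\mu(\xi)\prod_{n=1}^N H(B^n\xi)=\prod_{n=-\infty}^N H(B^n\xi)\qquad(N\ge0).
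\end{equation}

\subsection{Three standard facts}

\begin{lem}\label{l-factor}
An affine IFS $\Psi=\{\psi_\ell\}_{\ell=1}^m$ on $\R^q$ is a factor of $\Phi$ if and only if there is an affine surjection $T\colon\R^d\to\R^q$ with $T\circ\phi_\ell=\psi_\ell\circ T$ for all $\ell$. In that case the self-affine measure of $(\Psi,\pb)$ is $T\mu$, and it is Rajchman if $\mu$ is.
\end{lem}

\begin{proof}
If $V$ is $A^\top$-invariant, then $\Pi_VA=\Pi_VA\Pi_V$, so we may take for $T$ the projection $\Pi_V$ followed by the conjugacy. Conversely, let $L$ be the linear part of $T$. Then $\ker L$ is $A$-invariant, so $V=(\ker L)^\perp$ is $A^\top$-invariant. Since $T=T\circ\Pi_V$, the bijection $T|_V$ is the required conjugacy. Finally, $T\mu$ satisfies the invariance equation for $(\Psi,\pb)$, and $|\widehat{T\mu}(w)|=|\widehat\mu(L^\top w)|$ with $L^\top$ injective.
\end{proof}

\begin{lem}\label{l-integral}
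A self-affine measure $\nu$ of an integral IFS $\{M^{-1}y+b_\ell\}_{\ell=1}^m$ on $\R^q$ is non-Rajchman if and only if it is singular.
\end{lem}

\begin{proof}
Applied to $\nu$, formula \eqref{e-prod} gives $\widehat\nu((M^\top)^Nw)=\widehat\nu(w)$ for $w\in\Z^q$. If $\nu$ is Rajchman, then $\widehat\nu$ vanishes on $\Z^q\setminus\{0\}$. So $\nu$ projects to Haar measure on $\R^q/\Z^q$, and is absolutely continuous. Conversely, if $\nu$ is not singular, then its normalized absolutely continuous part satisfies the same invariance equation and hence equals $\nu$. The Riemann--Lebesgue lemma now applies.
\end{proof}

\begin{lem}\label{l-trace}
Let $\beta_1,\dots,\beta_r$ be the roots of a monic irreducible $h\in\Z[x]$, and put
\[
v_j=(1,\beta_j,\dots,\beta_j^{r-1})^\top,\qquad v(P)=\sum_{j=1}^rP(\beta_j)v_j\quad(P\in\Q[x]).
\]
Then $v_1,\dots,v_r$ is a basis of $\C^r$, $v(\Z[x])\subset\Z^r$ and $v(\Q[x])=\Q^r$. If $v(P)\ne0$, then $P(\beta_j)\ne0$ for every $j$.
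\end{lem}

\begin{proof}
The $v_j$ form an invertible Vandermonde matrix. The coordinates of $v(P)$ are symmetric polynomials in the $\beta_j$, so they are rational, and integral if $P\in\Z[x]$. If $P$ vanishes at one $\beta_j$, then $h$ divides $P$. This gives the last assertion. It also shows that $v$ is injective on the $r$-dimensional space of rational polynomials of degree less than $r$, which is therefore mapped onto $\Q^r$.
\end{proof}

\subsection{A normalization}

Moving the origin to the fixed point of $\phi_1$ translates $\mu$ and replaces $a_\ell$ by $a_\ell-a_1$. This does not affect Definition~\ref{d-pisot} or, by Lemma~\ref{l-factor}, the factors of $\Phi$. So from now on $\Phi$ is affinely irreducible and $a_1=0$. Then
\begin{equation}\label{e-span}
\operatorname{span}_\R\{A^{-n}a_\ell:\ n\ge0,\ 1\le\ell\le m\}=\R^d.
\end{equation}
Indeed, this span is invariant under $A^{-1}$, hence under $A$, and hence under each $\phi_\ell$.

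\section{Proof of Theorem~\ref{t-suff}}\label{S-3}

\subsection{A lemma on product measures}

Given a decomposition $\R^r=E\oplus F$, we denote by $x'\in E$ and $x''\in F$ the components of $x\in\R^r$.

\begin{lem}\label{l-product}
Let $r\ge1$ and $\R^r=E\oplus F$, where $E\cap\Z^r=F\cap\Z^r=\{0\}$. Let $\sigma$ and $\tau$ be compactly supported probability measures on $E$ and $F$, respectively. Then $\widehat\sigma(w)\widehat\tau(w)\ne0$ for some $w\in\Z^r\setminus\{0\}$.
\end{lem}

\begin{proof}
For $z\in\Z^r$, let $\sigma_z$ be the translate of $\sigma$ by $z'$, and $\tau_z$ the translate of $\tau$ by $z''$. The measures $\sigma_z$ are linearly independent. Indeed, since $\widehat\sigma(0)=1$, a finite relation $\sum c_z\sigma_z=0$ forces $\sum c_ze^{2\pi i\langle\xi,z'\rangle}$ to vanish for $\xi$ near $0$, and so for all $\xi$. The points $z'$ are distinct because $F\cap\Z^r=\{0\}$, so every $c_z$ is zero. In the same way, the $\tau_z$ are linearly independent.

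Suppose that the lemma fails. Then $\sigma*\tau$ projects to Haar measure on $\R^r/\Z^r$, that is, its integer translates add up to Lebesgue measure. Integrating $f(x')g(x'')$, we get
\begin{equation}\label{e-tile}
\sum_{z\in\Z^r}\sigma_z(f)\,\tau_z(g)=\int_Ef\cdot\int_Fg
\end{equation}
for bounded Borel functions $f\colon E\to\R$ and $g\colon F\to\R$ of bounded support. Here $\sigma_z(f)=\int f\,d\sigma_z$, and the Lebesgue measures on $E$ and $F$ are suitably normalized.

Choose $c>0$ such that $\sigma$ and $\tau$ are supported in $\{|x|\le c\}$, and for $t>0$ put
\[
\Lambda_t=\{z\in\Z^r:\ |z'|\le t,\ |z''|\le t\}.
\]
Let $f$ and $g$ range over the functions as above that vanish outside $\{|x|\le t+c\}$. Then only the points $z\in\Lambda_{t+2c}$ contribute to \eqref{e-tile}, and the vectors
\[
(\sigma_z(f))_{z\in\Lambda_{t+2c}}\qquad\text{and}\qquad(\tau_z(g))_{z\in\Lambda_{t+2c}}
\]
form two subspaces $U$ and $W$ of $\R^{\Lambda_{t+2c}}$. The linearly independent measures $\sigma_z$, $z\in\Lambda_t$, are all supported in $\{|x|\le t+c\}$, so $\dim U\ge\#\Lambda_t$. Likewise $\dim W\ge\#\Lambda_t$. By \eqref{e-tile}, the functions $f$ with $\int_Ef=0$ give a subspace of $U$, of codimension at most one, that is orthogonal to $W$. Hence
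\[
2\,\#\Lambda_t-1\le\#\Lambda_{t+2c}.
\]
This is false for large $t$, since $\#\Lambda_t$ is asymptotic to a positive multiple of $t^r$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{t-suff}]
Take $\beta_j$, $\zeta_j$ and $P_\ell$ as in Definition~\ref{d-pisot}. If $\Phi$ is of type~I, choose them so that $\beta_1$ has a conjugate of modulus less than $1$. Discard the members of the tuple that are not conjugate to $\beta_1$. The conjugates of $\beta_1$ are then the members $\beta_1,\dots,\beta_k$, together with numbers $\beta_{k+1},\dots,\beta_r$ of modulus less than $1$. In the type~I case, $k<r$.

We use the notation of Lemma~\ref{l-trace}. Put
\[
E=\R^r\cap\operatorname{span}_\C\{v_j:j\le k\},\qquad
F=\R^r\cap\operatorname{span}_\C\{v_j:j>k\}.
\]
Both spans are stable under complex conjugation, so $\R^r=E\oplus F$. For $n\ge0$, the integer vector $b_{n,\ell}=v(x^nP_\ell)$ has components
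\[
b'_{n,\ell}=\sum_{j\le k}\beta_j^nP_\ell(\beta_j)v_j,\qquad
b''_{n,\ell}=\sum_{j>k}\beta_j^nP_\ell(\beta_j)v_j .
\]
The linear map $Tx=\sum_{j\le k}\langle\zeta_j,x\rangle v_j$ satisfies $TA^{-n}a_\ell=b'_{n,\ell}$, so by \eqref{e-span} it maps $\R^d$ into $E$. Also, $b''_{n,\ell}\to0$ exponentially fast. Therefore
\[
\sigma=T\mu\qquad\text{and}\qquad
\tau=\rho_1*\rho_2*\cdots,\quad\text{where }\rho_n=\sum_{\ell=1}^mp_\ell\,\delta_{-b''_{n,\ell}},
\]
are compactly supported probability measures on $E$ and $F$, respectively.

Let $w\in\Z^r\setminus\{0\}$ and $\xi=T^\top w=\sum_{j\le k}\langle v_j,w\rangle\zeta_j\in\R^d$. The eigenvectors $\zeta_j$ are linearly independent, and $\langle v_1,w\rangle\ne0$ because $\beta_1$ has degree $r$. Thus $\xi\ne0$. For $n\ge1$,
\[
\langle B^n\xi,a_\ell\rangle=\langle w,b'_{n,\ell}\rangle\equiv-\langle w,b''_{n,\ell}\rangle\pmod 1,
\]
so $H(B^n\xi)=\widehat{\rho_n}(w)$. As $\widehat\mu(\xi)=\widehat\sigma(w)$, formula \eqref{e-prod} gives
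\begin{equation}\label{e-limit}
\lim_{N\to\infty}\widehat\mu(B^N\xi)=\prod_{n\in\Z}H(B^n\xi)=\widehat\sigma(w)\,\widehat\tau(w).
\end{equation}
It remains to find one $w$ for which this number is nonzero.

If $p_1>1/2$, every $w$ works: the factors in \eqref{e-limit} have modulus at least $2p_1-1>0$, and they tend to $1$ exponentially fast as $n\to\pm\infty$.

If $\Phi$ is of type~I, then $1\le k<r$. By Lemma~\ref{l-trace}, a nonzero integer vector has no zero coordinate in the basis $v_1,\dots,v_r$, so it lies in neither $E$ nor $F$. Lemma~\ref{l-product} now supplies $w$.
\end{proof}

\begin{rem}
When $k=r$ we have $E=\R^r$ and $\tau=\delta_0$. Lemma~\ref{l-product} does not apply, and $\sigma$ may well project to Haar measure, as Lebesgue measure on $[0,1]$ does. This is the source of the two alternatives in Theorem~\ref{t-main}.
\end{rem}

\section{Proof of Theorem~\ref{t-nec}}\label{S-4}

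Let $S$ be the shift on scalar or vector sequences $y=(y_n)_{n\ge0}$, so that $(Sy)_n=y_{n+1}$. We call $y$ \emph{null} if $y_n\to0$. For $|\beta|\ge1$, the operator $S-\beta$ maps null sequences injectively to null sequences. Hence, for a polynomial $Q$ without roots in the open unit disk,
\begin{equation}\label{e-null}
y\text{ is null and }Q(S)y=0\quad\Longrightarrow\quad y=0.
\end{equation}
For $\eta\in\C^d$, define a sequence $u(\eta)$ in $\C^m$ by
\[
u(\eta)_n=\bigl(\langle B^n\eta,a_\ell\rangle\bigr)_{\ell=1}^m.
\]
The linear map $u$ satisfies $Su(\eta)=u(B\eta)$, and it is injective by \eqref{e-span}.

\subsection{Two classical lemmas}

The first lemma is Salem's argument \cite{Salem43}, in the form of \cite[Proposition~5.4]{FY}.

\begin{lem}\label{l-salem}
Let $\pb$ be strictly positive and $\mu$ non-Rajchman. Then there is $\xi\in\R^d\setminus\{0\}$ such that $\inf_{n\ge0}|\widehat\mu(B^n\xi)|>0$ and $u(\xi)=z+\varepsilon$, where $z$ takes values in $\Z^m$ and $\varepsilon$ is square summable.
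\end{lem}

\begin{proof}
For some $\delta>0$ the closed set $\Omega=\{|\widehat\mu|\ge\delta\}$ is unbounded. Since $|H|\le1$, we have $B^{-1}\Omega\subset\Omega$. Take $\eta_i\in\Omega$ with $1<|\eta_i|\to\infty$, and let $n_i$ be the least positive integer with $|B^{-n_i}\eta_i|\le1$. Then $n_i\to\infty$ and $|B^{-n_i}\eta_i|\ge\|B\|^{-1}$. A limit point $\xi$ of the sequence $B^{-n_i}\eta_i$ is therefore nonzero, and $B^n\xi\in\Omega$ for all $n\ge0$.

By \eqref{e-prod}, $\prod_{n\ge1}|H(B^n\xi)|\ge\delta$, so $\sum_{n}(1-|H(B^n\xi)|^2)<\infty$. To finish, note that for each $\ell$ and each $\eta\in\R^d$,
\[
1-|H(\eta)|^2=2\sum_{i,j}p_ip_j\sin^2\bigl(\pi\langle\eta,a_i-a_j\rangle\bigr)
\ge8p_1p_\ell\operatorname{dist}(\langle\eta,a_\ell\rangle,\Z)^2.\qedhere
\]
\end{proof}

The second is due to Pisot \cite{Pisot}. Its proof includes lemmas of Kronecker and Fatou; compare \cite[Chapter~I]{Salem63}.

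\begin{lem}\label{l-pisot}
Let $z$ be a sequence in $\Z^m$ such that $\chi(S)z$ is square summable for some monic $\chi\in\R[x]$. Then $R(S)z=0$ for some monic $R\in\Z[x]$.
\end{lem}

\begin{proof}
We may assume $m=1$, since the polynomials obtained for the coordinates can be multiplied together. Put $D_n=\det(z_{i+j})_{0\le i,j<n}$ and $D_0=1$. If $Q$ is a monic polynomial of degree $s$, then column operations replace the entries $z_{i+j}$ with $j\ge s$ by $(Q(S)z)_{i+j-s}$, without changing the determinant.

First take $Q=\chi$. Since $y=\chi(S)z$ is bounded, $z$ grows at most exponentially. So by Hadamard's inequality there is a constant $C$ such that, for $n>\deg\chi$,
\[
|D_n|\le C^n\prod_{0\le j<n-\deg\chi}\|S^jy\|_{\ell^2}.
\]
The right side tends to $0$, because $\|S^jy\|_{\ell^2}\to0$. As the $D_n$ are integers, there is a largest $s$ with $D_s\ne0$.

Since $D_s\neq0$, there is a monic $Q\in\Q[x]$ of degree $s$ such that the first $s$ terms of $t=Q(S)z$ vanish. Suppose that $t\ne0$, and let $t_n$, $n\ge s$, be its first nonzero term. The column operations for $Q$ make the matrix of $D_{n+1}$ block triangular. One diagonal block has determinant $D_s$. The other has $t_n$ on its antidiagonal and zeros above it. Thus $D_{n+1}=\pm D_s\,t_n^{\,n-s+1}\ne0$, contrary to the choice of $s$. Hence $Q(S)z=0$.

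The integer sequences annihilated by $Q(S)$ are determined by their first $s$ terms, so they form a free abelian group of finite rank. Take for $R$ the characteristic polynomial of $S$ on this group.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{t-nec}]
\emph{Step 1: the minimal polynomial.}
Take $\xi$, $z$ and $\varepsilon$ from Lemma~\ref{l-salem}, and let $\chi$ be the characteristic polynomial of $B$. Then $\chi(S)$ annihilates every $u(\eta)$, so $\chi(S)z=-\chi(S)\varepsilon$ is square summable. By Lemma~\ref{l-pisot} and Gauss's lemma, the ideal $\{Q\in\Q[x]:Q(S)z=0\}$ is generated by a monic $R\in\Z[x]$. Replacing $(\xi,z,\varepsilon)$ by $(B^s\xi,S^sz,S^s\varepsilon)$, where $s$ is the order of $R$ at $0$, we may assume that $R(0)\ne0$.

The sequence $u(R(B)\xi)=R(S)\varepsilon$ is null and is annihilated by $\chi(S)$, so it vanishes by \eqref{e-null}. Thus
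\begin{equation}\label{e-R}
R(B)\xi=0\qquad\text{and}\qquad R(S)\varepsilon=0.
\end{equation}
In particular $q=\deg R\ge1$.

\smallskip
\emph{Step 2: each irreducible factor of $R$ gives a Pisot tuple.}
Write $R=hG$ with $h,G\in\Z[x]$ monic and $h$ irreducible. Let $\beta_1,\dots,\beta_r$ be the roots of $h$, those of modulus at least $1$ being $\beta_1,\dots,\beta_k$. Since $|h(0)|\ge1$, we have $k\ge1$.

The integer sequence $y=G(S)z$ satisfies $h(S)y=0$, and $y\ne0$ by the minimality of $R$. By Lemma~\ref{l-trace} there are $P_1,\dots,P_m\in\Q[x]$ such that the coordinates of $y_n$ are
\[
y_{n,\ell}=\sum_{j=1}^rP_\ell(\beta_j)\beta_j^n
\]
for $0\le n<r$. Both sides obey the recurrence given by $h$, so this holds for all $n\ge0$. Next, $h$ has simple roots and $h(B)G(B)\xi=0$. Hence $G(B)\xi=\zeta_1+\dots+\zeta_r$ for vectors $\zeta_j\in\C^d$, possibly zero, with $B\zeta_j=\beta_j\zeta_j$. The $\ell$-th coordinate of the null sequence $G(S)\varepsilon=u(G(B)\xi)-y$ is therefore
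\[
\sum_{j=1}^r\bigl(\langle\zeta_j,a_\ell\rangle-P_\ell(\beta_j)\bigr)\beta_j^n.
\]
Applying $\prod_{i\ne j}(S-\beta_i)$ shows that the $j$-th summand is itself null, so
\[
\langle\zeta_j,a_\ell\rangle=P_\ell(\beta_j)\qquad(1\le j\le k,\ 1\le\ell\le m).
\]
Since $y\ne0$, some $P_\ell$ vanishes at no root of $h$. For $j\le k$ it follows that $\zeta_j\ne0$, so $\beta_j$ is an eigenvalue of $B$ and $|\beta_j|>1$. Thus $\{\beta_1,\dots,\beta_k\}$ is a Pisot tuple. Multiply all the $\zeta_j$ and $P_\ell$ by a positive integer that clears the denominators of the $P_\ell$. This shows that $\Phi$ is a generalized Pisot IFS, and that it is of type~I if $h$ has a root in the open unit disk.

\smallskip
\emph{Step 3: the integral factor.}
Suppose that $\Phi$ is not of type~I. By Step~2, all roots of $R$ have modulus greater than $1$. Then \eqref{e-null} and \eqref{e-R} give $\varepsilon=0$, that is, $u(\xi)=z$. Define $T\colon\R^d\to\R^q$ by
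\[
Tx=\bigl(\langle\xi,x\rangle,\langle B\xi,x\rangle,\dots,\langle B^{q-1}\xi,x\rangle\bigr)^\top.
\]
The integer sequences $z,Sz,\dots,S^{q-1}z$ are linearly independent over $\Q$, hence over $\R$. So $\xi,B\xi,\dots,B^{q-1}\xi$ are linearly independent, and $T$ is onto. We have $Ta_\ell\in\Z^q$ because $u(\xi)=z$. Since $R(B)\xi=0$, we also have $TA^{-1}=MT$, where $M$ is the companion matrix of $R$. By Lemma~\ref{l-factor},
\[
\Psi=\{M^{-1}y+Ta_\ell\}_{\ell=1}^m
\]
is an integral factor of $\Phi$, with self-affine measure $T\mu$. Finally, let $e_1=(1,0,\dots,0)^\top$. Then $T^\top(M^\top)^ne_1=B^nT^\top e_1=B^n\xi$, so
\[
\widehat{T\mu}\bigl((M^\top)^ne_1\bigr)=\widehat\mu(B^n\xi)\qquad(n\ge0).
\]
The right side is bounded away from zero, while $|(M^\top)^ne_1|\to\infty$. Hence $T\mu$ is non-Rajchman.
\end{proof}

\end{document}
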